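# Critical Coupling in All Sectors of a Soluble Model of a Composite "Higgs boson"

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Friedberg–Lee model of a composite Higgs boson is analyzed with arbitrarily many bosons present, and the exact condition for its energy to be bounded below is found. At large cutoff and $|g|\le 2\pi$, the critical coupling of the soluble sector is also that of every higher sector on which this coupling acts; for $|g|>4\pi$ binding begins earlier, at a collective threshold that we find exactly. Below its critical coupling the composite is first a virtual state and then a sharp resonance with a vanishing background.

## 1. Introduction

The Higgs boson was observed as a narrow peak [1]. A few years earlier, Friedberg and Lee [2] had extended the $V\rightleftarrows N\theta$ model [3] to describe how such a particle might look if it were composite. Their model has a coupling $g$ for $V\rightleftarrows Nc$ and a coupling $f$ for $Na\rightleftarrows Vb$. They solved the $Na$ sector and found a bound state when $f^2$ exceeds a critical value $f_c^2$. For smaller $f^2$ they argued that this state becomes a resonance, which must come with a large continuum background.

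Two questions remain. First, the model has infinitely many sectors, and the $f$-coupling is enhanced by every $a$ and $b$ present. Thus $f_c$ need not be the critical coupling of the theory, and there may be no ground state at all. Second, the position of the resonance pole was not determined. We obtain the following results.

(i) For arbitrary convergence factors, the energy is bounded below if and only if $f^2\le f_s^2$, where $f_s$ is explicit and independent of $g$.

(ii) Take a common, sufficiently large cutoff $\Lambda$. For $0<|g|\le2\pi$, every sector on which the $f$-coupling acts has critical coupling exactly $f_c$, whatever the number of bosons. For $|g|>4\pi$, binding first occurs exactly at an explicit collective value $f_*<f_c$. In between, we determine its onset to within 8%.

(iii) Just below $f_c$ the pole is a virtual state. At smaller $f$ it is a resonance of width $2\pi k/\ln\Lambda$ to leading order, $k$ being its decay momentum. The background tends to zero on every fixed energy range as $\Lambda\to\infty$.

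The closest earlier work on higher sectors concerns one boson field coupled linearly to the source. Many-boson bound states were studied in [4,5], and [5] found that they emerge at a common threshold. For the nonrelativistic Lee model, Cacciapuoti, Muscolino, Noja and Posilicano [6] proved that no sector has spectrum below threshold when $V$ is unbound. These works do not treat a bilinear coupling, for which the corresponding statement fails at large $g$ by (ii).

Weighted Schwarz inequalities are a standard route to bounds uniform in particle number, as in [7]; the weights used here lose nothing at the $Na$ threshold. The instability in (i) is a many-mode relative of the spectral collapse of two-mode Rabi models [8]. The mechanisms behind (iii), an $s$-wave bound state turning virtual [9] and a logarithmically induced kinetic term for a composite [10], are known in other settings.

Section 2 defines the model. Statements (i), (ii) and (iii) are proved in Sections 3, 4 and 5.

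## 2. The Model and Its Sectors

We work at infinite volume, with $s$-wave bosons and one fixed source, $N^\dagger N+V^\dagger V=1$. The Hamiltonian of [2] is

$$
\begin{aligned}
H={}&m_0V^\dagger V+\int_0^\infty(\lambda_ka_k^\dagger a_k+\mu_kb_k^\dagger b_k+\nu_kc_k^\dagger c_k)\,dk\\
&+g(V^\dagger NC+N^\dagger VC^\dagger)+f(V^\dagger NB^\dagger A+N^\dagger VA^\dagger B).
\end{aligned}\tag{2.1}
$$

Here $\lambda_k,\mu_k,\nu_k$ are the relativistic energies for positive masses $\alpha,\beta,\gamma$. The fields are $A=\int U_ka_k\,dk$, $B=\int V_kb_k\,dk$ and $C=\int W_kc_k\,dk$, with

$$
U_k=\frac{ku_k}{2\pi\sqrt{\lambda_k}},\qquad V_k=\frac{kv_k}{2\pi\sqrt{\mu_k}},\qquad W_k=\frac{kw_k}{2\pi\sqrt{\nu_k}} .\tag{2.2}
$$

The convergence factors $u_k,v_k,w_k$ are real, bounded, not identically zero and of bounded support. Since $b\to-b$ reverses the sign of $f$, we take $f\ge0$.

The inverse $V$ propagator is

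$$
h(E)=E-m_0+g^2\int\frac{W_q^2\,dq}{\nu_q-E}.\tag{2.3}
$$

As in [2], we assume $h(\gamma)<0$, so that $V$ is not bound, and $\alpha<\beta+\gamma$. Define, with signs opposite to those of [2],

$$
\mathscr F(E)=\int\frac{U_k^2\,dk}{\lambda_k-E},\qquad \mathscr G(E)=-\int\frac{V_p^2\,dp}{h(E-\mu_p)}.\tag{2.4}
$$

Eliminating the $Vb$ and $Nbc$ components in the $Na$ sector leaves the separable potential $-f^2\mathscr G(E)U_kU_{k'}$. The elastic $S$-matrix element at $E=\lambda_k+i0$ is therefore

$$
S=1+\frac{iku_k^2}{2\pi}\,\frac{f^2\mathscr G}{1-f^2\mathscr F\mathscr G}.\tag{2.5}
$$

The result of [2] is that a bound state with $E_0<\alpha$ exists when $f>f_c$, where

$$
f_c^2=[\mathscr F(\alpha)\mathscr G(\alpha)]^{-1}.\tag{2.6}
$$

In terms of the boson numbers, $H$ conserves

$$
P=N_a+N_c+V^\dagger V,\qquad Q=N_a+N_b .\tag{2.7}
$$

The interaction is bounded in each sector $(P,Q)$, and $H$ is the direct sum over sectors. The $Na$ sector is $(1,1)$. The least energy of $N$ together with free bosons is

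$$
E_{PQ}=\alpha Q+\max_{\alpha-\beta\le\tau\le\gamma}\tau(P-Q).\tag{2.8}
$$

It is reached with $\min(P,Q)$ bosons $a$, the others being all $b$ or all $c$.

We say that a sector *binds* if it has spectrum below $E_{PQ}$. Its lowest energy is concave and even in $f$, and Section 3 shows that it does not bind at $f=0$. Hence it binds precisely above a critical value $f_{PQ}$. If $PQ=0$ the $f$-term vanishes and $f_{PQ}=\infty$. The critical coupling of the whole theory is

$$
f_\infty=\inf_{P,Q}f_{PQ}.\tag{2.9}
$$

Let $f>f_c$ and $P,Q\ge1$. To the bound state $E_0$, add the threshold bosons of sector $(P-1,Q-1)$ in wave packets with momenta below $\delta$. As $\delta\to0$ the packets tend weakly to zero, so their overlaps with $U,V,W$ and with the bound state vanish. The mean energy tends to $E_0+E_{P-1,Q-1}<E_{PQ}$. Thus

$$
f_{PQ}\le f_c\qquad(P,Q\ge1).\tag{2.10}
$$

## 3. All Sectors (General Discussion)

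In this section the convergence factors are arbitrary. Define $f_*<f_s$ by

$$
\frac4{f_*^2}=\int\frac{U_k^2\,dk}{\lambda_k-\alpha}\int\frac{V_p^2\,dp}{\mu_p-\beta},\qquad
\frac4{f_s^2}=\int\frac{U_k^2\,dk}{\lambda_k}\int\frac{V_p^2\,dp}{\mu_p}.\tag{3.1}
$$

We shall bound $f_\infty$ on both sides, and show that $H$ is bounded below if and only if $f\le f_s$.

Put

$$
K=H-(\alpha-\tau)Q-\tau P .\tag{3.2}
$$

By (2.8), no sector binds if and only if $K\ge0$ at both $\tau=\alpha-\beta$ and $\tau=\gamma$. From now on $\tau$ is either of these values. The operator $K$ has the form (2.1), with $m_0$ replaced by $M=m_0-\tau$ and with one-boson energies

$$
\epsilon_a=\lambda_k-\alpha,\qquad\epsilon_b=\mu_k-\alpha+\tau,\qquad\epsilon_c=\nu_k-\tau ,\tag{3.3}
$$

all positive for $k>0$.

Regard $dn_a=U_k^2\,dk/\epsilon_a$ as a measure in $\epsilon=\epsilon_a$, and define $dn_b,dn_c$ likewise. Their total weights $n_a,n_b,n_c$ are finite. Let

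$$
\eta=M-g^2n_c=-h(\tau)>0,\qquad \sigma(t)=g^2\int\frac{dn_c}{t+\epsilon}.\tag{3.4}
$$

Write a state as $N^\dagger\Psi_N+V^\dagger\Psi_V$, and represent $\Psi_N,\Psi_V$ as functions of the boson momenta. Let $x,y,z$ be the total energies (3.3) of the $a$, $b$ and $c$ bosons, and set

$$
r=x+z,\qquad s=r+y .
$$

With $\langle\,\cdot\,\rangle_N=\langle\Psi_N|\cdot|\Psi_N\rangle$, and similarly for $V$,

$$
\langle K\rangle=\langle s\rangle_N+\langle s+M\rangle_V+2g\,\mathrm{Re}\langle\Psi_V|C\Psi_N\rangle+2f\,\mathrm{Re}\langle B\Psi_V|A\Psi_N\rangle.\tag{3.5}
$$

Take a weight $\rho(x,y,z)$ that is positive for $x>0$. At each configuration of the bosons left after the action of $A$, the Schwarz inequality gives

$$
|A\Psi|^2\le\rho^{A}\int\epsilon_a\,\rho(x+\epsilon_a,y,z)\,|a_k\Psi|^2dk,\qquad
\rho^A\equiv\int\frac{dn_a}{\rho(x+\epsilon,y,z)} .
$$

Divide by $\rho^A$ and sum over configurations. Since $\int\epsilon_aa_k^\dagger a_k\,dk=x$,

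$$
\|(\rho^A)^{-1/2}A\Psi\|^2\le\langle\Psi|x\rho|\Psi\rangle .\tag{3.6}
$$

The same holds for $B$ and $y$, and for $C$ and $z$. A product such as $x\rho$ is read as zero when $x=0$.

We choose

$$
\rho_N=\frac sr,\qquad\rho_V=\frac{s+\eta}{y}+\sigma(s),\tag{3.7}
$$

using $\rho_N$ for both $A$ and $C$, and $\rho_V$ for $B$. Then $g^2\rho_N^C=g^2n_c-y\sigma(s)$. The remaining two functions $F=\rho_N^A$ and $G=\rho_V^B$ are

$$
F(r,y)=\int dn_a\,\frac{r+\epsilon}{s+\epsilon},\qquad
G(r,y)=\int dn_b\left[\frac{s+\epsilon+\eta}{y+\epsilon}+\sigma(s+\epsilon)\right]^{-1}.\tag{3.8}
$$

Applying (3.6) to $C$, we find

$$
2|g\langle\Psi_V|C\Psi_N\rangle|\le\langle z\rho_N\rangle_N+\langle g^2n_c-y\sigma(s)\rangle_V .
$$

Insert this in (3.5), and use $(x+z)\rho_N\le s$ and $y\rho_V\le s+\eta+y\sigma(s)$. This gives

$$
\langle K\rangle\ge\langle x\rho_N\rangle_N+\langle y\rho_V\rangle_V-2f|\langle B\Psi_V|A\Psi_N\rangle| .\tag{3.9}
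$$

Both $F$ and $G$ act by multiplication. Hence (3.6) for $A$ and $B$ yields

$$
|\langle B\Psi_V|A\Psi_N\rangle|^2\le(\sup FG)\,\langle x\rho_N\rangle_N\langle y\rho_V\rangle_V ,
$$

and therefore

$$
\boxed{K\ge0\quad\text{whenever}\quad f^2\sup_{r,y\ge0}F(r,y)G(r,y)\le1 .}\tag{3.10}
$$

The boson numbers have dropped out. Moreover, $\epsilon+\eta+\epsilon\sigma(\epsilon)=-h(\alpha-\mu_p)$ at $\epsilon=\epsilon_b$, so

$$
F(0,0)=\mathscr F(\alpha)=n_a,\qquad G(0,0)=\mathscr G(\alpha).\tag{3.11}
$$

Thus $f_\infty=f_c$ whenever the supremum lies at the origin for both values of $\tau$.

Next we bound $FG$ everywhere. Let $e$ be the largest of the three means $n_i^{-1}\int\epsilon\,dn_i$. The integrand of $F$ is concave and nondecreasing in $\epsilon$, so Jensen's inequality gives $F\le n_a(r+e)/(s+e)$. It also gives $\sigma(t)\ge g^2n_c/(t+e)$. Using in addition $\eta/(y+\epsilon)\ge\eta/(s+\epsilon+e)$, the integrand of $G$ is at most

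$$
\left[\frac{s+\epsilon}{y+\epsilon}+\frac M{s+\epsilon+e}\right]^{-1}.
$$

This has the form $(1/p_1+1/p_2)^{-1}$, with $p_1,p_2$ positive, concave and nondecreasing in $\epsilon$. It therefore has the same properties, and Jensen's inequality applies once more:

$$
\frac{n_an_b}{FG}\ge\frac{(s+e)^2}{(r+e)(y+e)}+\frac{s+e}{r+e}\,\frac M{s+2e}.
$$

Since $4(r+e)(y+e)\le(s+2e)^2$ and $r\le s$, we obtain

$$
\frac{n_an_b}{FG}\ge(2-\omega)^2+\frac M{2e}\,\omega,\qquad\omega=\frac{2e}{s+2e}\in(0,1].\tag{3.12}
$$

If $M\ge8e$ the right side is at least 4. Hence

$$
K\ge0\quad\text{if}\quad M\ge8e\ \text{ and }\ f^2n_an_b\le4 .\tag{3.13}
$$

The constant 4 cannot be improved. Take $\Psi_N=\Psi_V$ to be $2^{-1/2}$ times the coherent state with amplitudes

$$
a_k=\frac{t\,U_k}{\sqrt{n_a}\,\epsilon_a},\qquad b_p=-\frac{t\,V_p}{\sqrt{n_b}\,\epsilon_b},\qquad c_q=0 .
$$

Omit momenta below $\delta$ to make it normalizable. As $\delta\to0$,

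$$
\langle K\rangle\to t^2\left(2-f\sqrt{n_an_b}\right)+\tfrac12M .\tag{3.14}
$$

Thus $K$ is unbounded below when $f^2n_an_b>4$.

The larger value of $n_b$ occurs at $\tau=\alpha-\beta$, where $4/(n_an_b)=f_*^2$. Together with (2.10), this proves

$$
f_\infty\le\min(f_c,f_*),\tag{3.15}
$$

$$
f_\infty=f_*\quad\text{if } M\ge8e\text{ for both values of }\tau.\tag{3.16}
$$

The derivations of (3.13) and (3.14) used only positive one-boson energies, finite $n_i$ and $\eta>0$. We may therefore repeat them with the unshifted energies $\lambda_k,\mu_k,\nu_k$, for which $4/(n_an_b)=f_s^2$. Choose $D>0$ so large that $M=m_0+D$ exceeds both $g^2n_c$ and $8e$. For $f\le f_s$, (3.13) gives $H+DV^\dagger V\ge0$, so that $H\ge-D$. For $f>f_s$, (3.14) shows that $H$ is unbounded below. This proves (i).

## 4. All Sectors (Critical $f^2$)

We now make the choice proposed in [2]: $u_k=v_k=w_k=1$ for $k<\Lambda$, and zero otherwise. Fix $g\ne0$, the boson masses, and a physical $V$ mass $m>\gamma$, which determines $m_0$ through $\mathrm{Re}\,h(m+i0)=0$. In a fixed unit of mass, put

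$$
\kappa=g^2/4\pi^2,\qquad L=\ln\Lambda .
$$

We shall show that for all $\Lambda$ above a value depending only on these fixed data,

$$
\boxed{\begin{aligned}
&f_{PQ}=f_c\ \text{ for all }P,Q\ge1&&\text{if }\kappa\le1,\\
&0.85\le f_\infty^2/\min(f_c^2,f_*^2)\le1&&\text{if }1<\kappa\le4,\\
&f_\infty=f_*<f_c&&\text{if }\kappa>4 .
\end{aligned}}\tag{4.1}
$$

The Appendix gives $m_0=\kappa\Lambda+O(L)$ and, for bounded $E$,

$$
h(E)=(1+\kappa L)(E-m)+O(1).\tag{4.2}
$$

Hence $h(\gamma)<0$ as required, while $\eta\to\infty$ and $\eta/\Lambda\to0$.

Write $4\pi^2dn_i=j_i(\epsilon)\,d\epsilon$, where $j_i=k/\epsilon$ on its support. The supports lie below some $\Lambda'=\Lambda+O(1)$. Inside them $j_i\to1$ at large $\epsilon$, and

$$
j_i\le1+C_1\epsilon^{-1/2},\qquad j_a\ge1 .\tag{4.3}
$$

Constants $C_n$ are positive and independent of $\Lambda$. It follows that, as $\Lambda\to\infty$,

$$
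\frac{4\pi^2n_i}\Lambda\to1,\qquad\frac{2e}\Lambda\to1,\qquad\frac M\Lambda\to\kappa,\qquad\sigma(\Lambda p)\to\kappa\ell(p),\tag{4.4}
$$

where $\ell(p)=\ln(1+1/p)$. By dominated convergence,

$$
\frac{G(0,0)}{n_b}\to Z(\kappa)\equiv\int_0^1\frac{dp}{1+\kappa\ell(p)},\qquad
\frac{f_c^2}{f_*^2}\to\frac1{4Z},\qquad\frac{f_s}{f_*}\to1 .\tag{4.5}
$$

The Appendix also shows that

$$
1+\kappa<1/Z<1.042+1.170\,\kappa .\tag{4.6}
$$

For $\kappa\ge3$ we therefore have $f_*<f_s<f_c$ at large $\Lambda$. For $\kappa>4$, the last line of (4.1) now follows from (3.16) and (4.4).

For $\kappa\le4$, the minimum of $(2-\omega)^2+\kappa\omega$ on $[0,1]$ is $1+\kappa$ if $\kappa\le2$, and $2\kappa-\kappa^2/4$ otherwise. This minimum exceeds $0.85\min(1.042+1.170\kappa,\,4)$. For $\kappa\le2$ that is immediate. On $[2,2.5]$ concavity reduces it to the two endpoints, and beyond $2.5$ the minimum is above $3.43$. Equations (3.10), (3.12), (3.15) and (4.5) then give the middle line of (4.1).

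It remains to treat $\kappa\le1$. By (2.10), (3.10) and (3.11), it suffices to prove

$$
F(r,y)G(r,y)\le F(0,0)G(0,0).\tag{4.7}
$$

Consider first $s\ge\Lambda/4$. Then $\omega\le4/5+o(1)$, and the right side of (3.12) decreases with $\omega$. It is therefore at least

$$
1.44+0.8\kappa-o(1)>1.042+1.170\kappa+0.02 .
$$

By (4.5) and (4.6), this proves (4.7) in that region.

Now let $s\le\Lambda/4$; all estimates below are uniform there. With $t=y+\epsilon$, write

$$
G(r,y)=\int\frac{dn_b}{D_r(t)},\qquad D_r(t)=1+\frac{r+\eta}t+\sigma(t+r).\tag{4.8}
$$

From (4.3) and $\kappa\le1$,

$$
\sigma(t)-\sigma(t+r)\le r\int_0^{\Lambda'}\frac{1+C_1\epsilon^{-1/2}}{(t+\epsilon)^2}\,d\epsilon
\le r\left[\frac1t-\frac1{\Lambda'+t}+C_2t^{-3/2}\right].
$$

Consequently,

$$
G(0,y)-G(r,y)\ge r\int\frac{dn_b}{D_0D_r}\left[\frac1{\Lambda'+t}-C_2t^{-3/2}\right].\tag{4.9}
$$

The first term in the integral is bounded below by a positive constant, because $D_0$ and $D_r$ are bounded on $\Lambda/2<\epsilon<3\Lambda/4$. In the second we use $D_0,D_r\ge(t+\eta)/t$, which bounds its size by

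$$
C_2\int dn_b\,(\epsilon+\eta)^{-3/2}=O(\eta^{-1/2})\to0 .
$$

Hence, for large $\Lambda$,

$$
G(r,y)\le G(0,y).\tag{4.10}
$$

Next let $R(t)=1/D_0(t)=t/[t+\eta+t\sigma(t)]$. Since $\sigma$ decreases and $t\sigma(t)$ increases, $0\le R'(t)\le1/(t+\eta)$. By (4.3),

$$
\begin{aligned}
4\pi^2[G(0,y)-G(0,0)]&\le\int_0^{\Lambda'}[R(\epsilon+y)-R(\epsilon)]\,d\epsilon+C_1y\int_0^\infty\frac{d\epsilon}{\sqrt\epsilon\,(\epsilon+\eta)}\\
&\le y\,[R(\Lambda'+\Lambda/4)+o(1)] .
\end{aligned}
$$

Here $R(\Lambda'+\Lambda/4)\to[1+\kappa\ln(9/5)]^{-1}$. For $\kappa\le1$,

$$
\frac{1.042+1.170\kappa}{1+\kappa\ln(9/5)}<1.395 .
$$

With (4.5) and (4.6), we obtain

$$
G(0,y)\le G(0,0)\,(1+1.4\,y/\Lambda).\tag{4.11}
$$

Finally, $j_a\ge1$ and $s\le\Lambda/4$ imply

$$
F(0,0)-F(r,y)=y\int\frac{dn_a}{s+\epsilon}\ge\frac y{4\pi^2}\,[\ln5-o(1)] .
$$

Because $\ln5>1.6$,

$$
F(r,y)\le F(0,0)\,(1-1.6\,y/\Lambda).\tag{4.12}
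$$

Equations (4.10)–(4.12) give (4.7), and the proof of (4.1) is complete.

## 5. $Na$ Sector (The Pole below $f_c$)

We keep the cutoff of Section 4, with any fixed $g\neq0$. Let $E_R>\alpha$ be any fixed energy other than $\beta+\gamma$ and $\beta+m$, and put

$$
k_R=(E_R^2-\alpha^2)^{1/2},\qquad\Gamma=2\pi k_R/L .\tag{5.1}
$$

We shall show that there is a coupling $f<f_c$ for which $S$ has a pole at

$$
E_0=E_R-\tfrac i2\Gamma+O(L^{-2}\ln L).\tag{5.2}
$$

Moreover, uniformly on any fixed interval $\alpha\le E\le E_1$, with $E_1>E_R$,

$$
\boxed{S(E)=\frac{E-E_R-i\Gamma/2}{E-E_R+i\Gamma/2}+O\!\left(\frac{\ln L}L\right).}\tag{5.3}
$$

The resonance may lie on either side of the inelastic threshold $\beta+\gamma$.

Set

$$
I=4\pi^2\mathscr F,\qquad J=4\pi^2\mathscr G,\qquad\varphi(E)=\frac{I(E)J(E)}{J(\alpha)},\qquad\xi=I(\alpha)\frac{f_c^2}{f^2}.
$$

Then (2.5) becomes

$$
S=1-\frac{2\pi ik\,J(E)/J(\alpha)}{\varphi(E)-\xi}.\tag{5.4}
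$$

The following estimates, proved in the Appendix, hold on $[\alpha,E_1]$. They also hold in a fixed disc about $E_R$, reached by continuation from above:

$$
I=\Lambda+EL+\mathscr R_\alpha(E)+i\pi k,\tag{5.5}
$$

$$
J=J_1+J_2,\qquad J_1=O(1/L),\qquad J_2'=O(\ln L).\tag{5.6}
$$

Both $\mathscr R_\alpha$ and $J_2$ are analytic and real on the real axis, and $\mathscr R_\alpha$ and its derivative are $O(1)$. By (4.5), $J(\alpha)/\Lambda\to Z>0$. Therefore $J(E)/J(\alpha)=1+O(\Lambda^{-1}\ln L)$, and

$$
\varphi=\varphi_0+i\pi k+O(1/L),\qquad\varphi_0'=L+O(\ln L).\tag{5.7}
$$

Here $\varphi_0=(\Lambda+EL+\mathscr R_\alpha)J_2/J(\alpha)$ is real on the real axis.

Choose $f$ by $\xi=\varphi_0(E_R)$. Since $I(\alpha)=\varphi(\alpha)$, this means

$$
\frac{f_c^2}{f^2}-1=\frac{(E_R-\alpha)L}\Lambda\,[1+o(1)]>0 .\tag{5.8}
$$

Because $k-k_R=O(|E-E_R|)$, equation (5.7) gives

$$
\varphi(E)-\xi=L(E-E_R)+i\pi k_R+O(|E-E_R|\ln L)+O(1/L).\tag{5.9}
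$$

By Rouché's theorem there is exactly one zero in a fixed small disc about $E_R$. Equation (5.9) first places it within $O(1/L)$ of $E_R$, and then gives (5.2). For real $E$, the first two terms of (5.9) together have modulus at least $C_3(1+L|E-E_R|)$. The other terms are smaller by a factor $O(L^{-1}\ln L)$. Substitution in (5.4) proves (5.3).

The width does not depend on this particular choice of $f$. For any real $f$, a pole in the disc satisfies $\mathrm{Im}\,\varphi=0$. By (5.7),

$$
-2\,\mathrm{Im}\,E_0=\frac{2\pi\,k(\mathrm{Re}\,E_0)}L\left[1+O\!\left(\frac{\ln L}L\right)\right].\tag{5.10}
$$

Lastly we follow the pole through threshold. Near $E=\alpha$, $J$ is analytic and real on the real axis, with $J'=O(\ln L)$. Put $k=-i\pi\alpha\zeta/L$. Negative $\zeta$ then describes a bound state and positive $\zeta$ a virtual state. From (5.5), uniformly for bounded complex $\zeta$,

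$$
Y(\zeta)\equiv\frac L{\pi^2\alpha}[\varphi(E)-\varphi(\alpha)]=\zeta-\tfrac12\zeta^2+O(L^{-1}\ln L).\tag{5.11}
$$

The function $Y$ is analytic, is real for real $\zeta$, and vanishes at $\zeta=0$. The pole condition is

$$
Y(\zeta)=\frac{L\,I(\alpha)}{\pi^2\alpha}\left(\frac{f_c^2}{f^2}-1\right).\tag{5.12}
$$

When the right side is bounded, Rouché's theorem gives exactly two roots in a large fixed disc. On the real diameter, $Y$ has a single maximum, near $\zeta=1$, whose value tends to $1/2$. This defines a second critical coupling $f_r$, with

$$
\frac{f_c^2}{f_r^2}-1=\frac{\pi^2\alpha}{2\Lambda L}\,[1+o(1)].\tag{5.13}
$$

For $f_r<f<f_c$ both roots are real and positive. Thus the bound state does not become complex at $f_c$, as was stated in [2]. It becomes virtual, meets a second virtual state at $f_r$, and only then leaves the real axis.

## 6. Remarks

Consider $|g|\le2\pi$ and the coupling (5.8). By (4.1), no sector binds and the bare $N$ is the ground state. By (5.3), the composite appears as a Breit–Wigner resonance of any prescribed mass $E_R$, with a background that vanishes as $\Lambda\to\infty$. The coupling must indeed be near $f_c$, but the large background anticipated in [2] does not follow. The narrowing is only logarithmic, and we make no claim about the background at energies of order $\Lambda$.

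At large $g$ the soluble sector is misleading. The $c$-cloud raises $f_c$ by the factor $Z^{-1/2}$, but it has no effect on $f_s$, since the state used in (3.14) contains no $c$. For $g^2\ge12\pi^2$ and large $\Lambda$, we found $f_s<f_c$. Every coupling that binds $Na$ then belongs to a theory without a ground state.

Our determination of $f_\infty$ is not exact for $2\pi<|g|\le4\pi$. There (4.1) places it between $0.92$ and $1$ times $\min(f_c,f_*)$. Whether it equals that minimum remains open.

## Appendix

*The function $I$.* Put $\lambda=\alpha\cosh\theta$ and $\Lambda=\alpha\sinh\Theta$, so that $\Theta=L+O(1)$. Then

$$
I_\alpha(E)\equiv\int_0^\Lambda\frac{k^2dk}{\lambda_k(\lambda_k-E)}
=\Lambda+E\Theta+(E^2-\alpha^2)\int_0^\Theta\frac{d\theta}{\alpha\cosh\theta-E}.\tag{A.1}
$$

For $|E|<\alpha$, the last integral taken to infinity is $[\pi-\arccos(E/\alpha)]/\sqrt{\alpha^2-E^2}$. Writing $E=\alpha\cosh\chi$ and $k=\alpha\sinh\chi$, and continuing analytically, we get (5.5) with

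$$
\mathscr R_\alpha=E(\Theta-L)-k\chi-k^2\int_\Theta^\infty\frac{d\theta}{\alpha\cosh\theta-E}.\tag{A.2}
$$

Since $k\chi$ is even in $\chi$, it is analytic in $E$ for $\mathrm{Re}\,E>-\alpha$ and real on the real axis. The last term is $O(1/\Lambda)$. This gives the stated properties of $\mathscr R_\alpha$.

*The function $h$.* We have $h(z)=z-m_0+\kappa I_\gamma(z)$. The condition $\mathrm{Re}\,h(m+i0)=0$ gives $m_0=\kappa\Lambda+O(L)$ and (4.2). The latter holds on bounded parts of the physical sheet; for $\mathrm{Re}\,z\le0$ use (A.1) directly. It also holds for the continuation through the cut into $\mathrm{Re}\,z>\gamma$. For bounded $z$ in the upper half plane, (2.3) gives

$$
|h(z)|\ge\mathrm{Im}\,h(z)\ge C_4L\,\mathrm{Im}\,z .\tag{A.3}
$$

*The function $J$.* Let $|E|\le E_1$ and $\Lambda_\beta=(\Lambda^2+\beta^2)^{1/2}$. Split

$$
J(E)=-\int_\beta^{\Lambda_\beta}\frac{(\mu^2-\beta^2)^{1/2}}{h(E-\mu)}\,d\mu\tag{A.4}
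$$

at $\mu_1=2(E_1+\beta+\gamma)$ into a lower part $J_1$ and an upper part $J_2$.

In $J_2$, put $z=E-\mu$ and $x=\mathrm{Re}\,z$, so that $\mu/2\le-x\le3\mu/2$. Equation (2.3) implies

$$
|h'(z)|\le h'(x),\qquad|h(z)|\ge-h(x),\qquad h'(x)\ge C_5[1+\ln(\Lambda_\beta/\mu)].
$$

The last bound comes from the part $\nu_q>\mu$ of the integral. Convexity of $h$ and $h(\gamma)<0$ give $-h(x)\ge(\gamma-x)h'(x)$. Hence

$$
|J_2'|\le C_6\int_{\mu_1}^{\Lambda_\beta}\frac{d\mu}{\mu\,[1+\ln(\Lambda_\beta/\mu)]}=O(\ln L).\tag{A.5}
$$

In $J_1$, take $\mathrm{Im}\,E>0$ and deform the path to

$$
\beta\to\beta-id\to\mu_1-id\to\mu_1,
$$

with $d>0$ fixed. On the first two segments use (A.3). At $\mu=\beta-it$ the integrand is $O(L^{-1}t^{-1/2})$, which is integrable. On the third segment $\mathrm{Re}\,z\le0$, so (4.2) gives $1/h=O(1/L)$. Thus $J_1=O(1/L)$ uniformly up to the real axis.

Now choose $d$ smaller than the distances from $E_R$ to $\alpha$, $\beta+\gamma$, $\beta+m$ and $E_1$. For $|E-E_R|<d/2$, the first segment keeps $\mathrm{Re}\,z$ at least $d/2$ away from $\gamma$ and $m$. There $h$, continued from above, is analytic, and $1/h=O(1/L)$ by (4.2). On the second segment $\mathrm{Im}\,z>d/2$, and the third is as before. Hence $J_1$ is analytic and $O(1/L)$ in this disc. The same argument applies in a disc about $\alpha$, where Cauchy's estimate also gives $J_1'=O(1/L)$.

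*The function $Z$.* We have $\ell(p)=\int_0^1dq/(p+q)\ge1/(p+\tfrac12)$. Strict concavity then gives

$$
Z\le\int_0^1\frac{p+\frac12}{p+\frac12+\kappa}\,dp<\frac1{1+\kappa}.
$$

In the other direction, the Schwarz inequality gives

$$
\left(\int_0^1p^{1/4}dp\right)^2\le Z\int_0^1p^{1/2}[1+\kappa\ell(p)]\,dp
=\tfrac23Z\left[1+\kappa\left(2+\ln2-\tfrac\pi2\right)\right].
$$

The left side is $16/25$, and (4.6) follows.
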